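\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\der}{\partial}
\newcommand{\res}{\mbox{\LARGE{$\llcorner$}}}
\newcommand{\Rd}{{\mathcal F}_HE}
\newcommand{\Per}{|\partial_HE|}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[The]{Definition}
\newtheorem{Rem}[The]{Remark}
\newtheorem{Exa}[The]{Example}

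\begin{document}

\title[Hausdorff measure, isodiametric sets and perimeter measure]
{Hausdorff measure, shape of isodiametric sets and perimeter measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the perimeter measure of a stratified group through the Hausdorff measure, in place of the spherical one. On reduced boundaries the ratio of these two measures is at most $2^{Q-n}$, a bound that is optimal in every group. The density is found explicitly for convex multiradial balls in all step two groups that are free or have corank one, and for the sub-Riemannian distance of every Heisenberg group other than $\Hh^3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic task of Geometric Measure Theory in sub-Riemannian spaces is to compare the variational notion of surface area with the metric ones. In Euclidean space this is done by De Giorgi's theorem \cite{DeG}. There the Hausdorff measure and the spherical measure agree on rectifiable sets, because balls have the largest volume for a given diameter. In noncommutative stratified groups this property of balls may fail \cite{Rig}, so the two measures lead to different problems.

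The problem for the spherical measure has been solved. Let $\G$ be a stratified group of topological dimension $n$ and Hausdorff dimension $Q$, with a homogeneous distance $d$. We denote by $N(\nu)$ the vertical hyperplane with horizontal normal $\nu$ and by $|\cdot|$ its Lebesgue measure, see Section~\ref{Sect:Notation}.

\begin{The}[\cite{Mag}, \cite{Ver}]\label{the:spherical}
If $E\subset\G$ has $h$-finite perimeter, then $\Rd$ is $\G$-rectifiable and
\[
\Per=\beta(d,\nu_E)\,\cS_0^{Q-1}\res\Rd,\qquad
\beta(d,\nu)=\max_{z\in\B(0,1)}|\B(z,1)\cap N(\nu)|.
\]
\end{The}

The formula is due to Magnani \cite{Mag}, who assumed the rectifiability of $\Rd$. This assumption was known to hold in step two \cite{FSSC}, and Verzellesi has recently proved it in all groups \cite{Ver}.

It is pointed out in \cite{Mag} that the density with respect to the Hausdorff measure was unknown. Julia, Nicolussi Golo and Vittone \cite{JNV} later showed that on rectifiable sets the two measures differ by a factor in $[1,2^{Q-1}]$ that depends only on the tangent subgroup. They related this factor to the isodiametric problem, without computing it. Our aim is to find its optimal upper bound and, for the most commonly used distances, to find the density itself. We set
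\begin{equation}\label{eq:gamma}
\gamma(d,\nu)=\max\{|A| : A\subset N(\nu)\mbox{ compact},\ \diam A\le2\}.
\end{equation}

\begin{The}[Area formula with the Hausdorff measure]\label{the:general}
If $E\subset\G$ has $h$-finite perimeter, then
\begin{equation}\label{eq:area}
\Per=\gamma(d,\nu_E)\,\cH_0^{Q-1}\res\Rd .
\end{equation}
For every horizontal direction $\nu$ we have
\begin{equation}\label{eq:bounds}
\beta(d,\nu)\le\gamma(d,\nu)\le2^{Q-n}\beta(d,\nu).
\end{equation}
For every $\G$ and $\nu$, the supremum of $\gamma(d,\nu)/\beta(d,\nu)$ over all homogeneous distances equals $2^{Q-n}$.
\end{The}

Formula \eqref{eq:area} follows quickly from the results just quoted. The work lies in solving the maximum problem \eqref{eq:gamma}, and here the shape of the unit ball matters. A distance on a step two group is \emph{multiradial} if $d(0,x_1+x_2)$, with $x_j\in V_j$, depends only on $|x_1|$ and $|x_2|$. Let $\cO(\nu)$ be the group of orthogonal automorphisms of $N(\nu)$ that preserve the layers.

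\begin{The}[Area formula for convex balls]\label{the:convex}
Let $\G$ be a step two group that is free or satisfies $\dim V_2=1$. If $d$ is multiradial and $\B(0,1)$ is convex, then the density in \eqref{eq:area} is
\[
\gamma(d,\nu)=\big|\{x\in N(\nu) : d(x,Ux)\le2\ \mbox{ for all }U\in\cO(\nu)\}\big|.
\]
\end{The}

This gives closed formulae for $d_\infty$ in corank one and for the Cygan-Kor\'anyi distance in all Heisenberg groups. It also reveals a difference between the two measures. For vertically symmetric distances $\beta(d,\cdot)$ is constant \cite{Mag}, whereas $\gamma(d,\cdot)$ need not be, see Example~\ref{exa:dinfty}.

The sub-Riemannian ball is not convex, and it requires another method.

\begin{The}[Area formula for the sub-Riemannian distance]\label{the:SR}
Let $k\ge0$, $k\ne2$, and equip $\Hh^{k+1}$ with its sub-Riemannian distance. Let $B$ be the Euclidean unit ball of $\C^k\times\R$ and define on $B$
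\begin{equation}\label{eq:H}
H(p,s)=\inf_{0<a<\pi}\Big\{\frac1a-\frac{|p|^2}2\cot\frac a2-s^2(\cot a)^+\Big\}.
\end{equation}
Then every set $E\subset\Hh^{k+1}$ of $h$-finite perimeter satisfies
\[
\Per=\Big(\int_BH\Big)\,\cH_0^{2k+3}\res\Rd .
\]
\end{The}

We expect the same formula in $\Hh^3$, but there we only prove that the density is at least $\int_BH$, see Remark~\ref{rem:two}. The closest earlier work is by Leonardi, Rigot and Vittone \cite{LRV}, who solved the isodiametric problem in the whole Heisenberg group among rotationally invariant sets. Problem \eqref{eq:gamma} is set on a hyperplane, and no symmetry of the competitors may be assumed.

Theorem~\ref{the:convex} is proved by a fiber symmetrization \cite{McM}, in the spirit of the proof of the Blaschke-Santal\'o inequality by Meyer and Pajor \cite{MP}. Theorem~\ref{the:SR} follows the transport approach to geometric inequalities that goes back to Knothe \cite{Kno}. We use Brenier maps \cite{Bre} for $k=1$ and the Gauss transport of Bogachev and Kolesnikov \cite{BK} for $k\ge3$. The term produced by the group law is estimated through covariance identities. For the use of the Gaussian identity with convex functions, see Hu \cite{Hu}.

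\section{Notation, terminology and known results}\label{Sect:Notation}

We identify $\G=V_1\oplus\cdots\oplus V_\iota$ with its Lie algebra, so that $x^{-1}=-x$, and we denote the dilations by $\delta_r$. We fix a scalar product $x\cdot y$ that makes the layers orthogonal. In a free step two group, $V_2=\Lambda^2V_1$ carries the scalar product induced by $V_1$. The Heisenberg group is $\Hh^{k+1}=\C^{k+1}\times\R$, with
\[
(P,z)(P',z')=\Big(P+P',\,z+z'+\frac12\omega(P,P')\Big),\qquad \omega(P,P')=iP\cdot P'.
\]

Closed metric balls are denoted by $\B(x,r)$. For a unit vector $\nu\in V_1$ we set $N(\nu)=\nu^\perp\oplus V_2\oplus\cdots\oplus V_\iota$. The measures $\cH_0^{Q-1}$ and $\cS_0^{Q-1}$ are obtained by Carath\'eodory's construction with the gauge $(\diam/2)^{Q-1}$, from closed sets and from closed balls, respectively. The perimeter measure $\Per$, the reduced boundary $\Rd$, the normal $\nu_E$ and $\G$-rectifiability are defined as in \cite{Mag}. We will use the following results.

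\begin{The}[{\cite[Corollary~1.2]{JNV}}]\label{the:JNV}
There is a continuous positive function $\mathfrak a$ on the set of vertical hyperplanes such that
$\cS_0^{Q-1}\res\Sigma=\mathfrak a(T\Sigma)\,\cH_0^{Q-1}\res\Sigma$
for every $\G$-rectifiable set $\Sigma$, where $T\Sigma$ is its approximate tangent subgroup.
\end{The}

\begin{The}[Brunn-Minkowski inequality, \cite{Gar}, \cite{Poz}]\label{the:BM}
If $A,A'$ are nonempty compact subsets of a simply connected nilpotent Lie group of dimension $l$, then $|AA'|^{1/l}\ge|A|^{1/l}+|A'|^{1/l}$. In $\R^l$, for compact sets of positive measure, equality holds only for homothetic convex bodies.
\end{The}

\begin{The}[\cite{Bre}, \cite{McC}]\label{the:Brenier}
Let $g_0,g_1$ be compactly supported probability densities on $\R^l$. There is a convex function $\phi$ on $\R^l$, with gradient in the convex hull of the support of $g_1$, such that $\nabla\phi$ pushes $g_0\,dx$ forward to $g_1\,dx$. The absolutely continuous part of its Hessian satisfies $g_1(\nabla\phi)\det D^2\phi=g_0$ almost everywhere on $\{g_0>0\}$.
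\end{The}

A \emph{transport} between two sets of finite positive measure is a Borel map that pushes one normalized Lebesgue measure forward to the other. A compact set $A\subset N(\nu)$ is \emph{admissible} if $\diam A\le2$, and \emph{isodiametric} if in addition $|A|=\gamma(d,\nu)$. Isodiametric sets exist, since after a translation the admissible sets lie in $\B(0,2)$, and volume is upper semicontinuous under Hausdorff convergence.

\section{Area formula with the Hausdorff measure}

\begin{proof}[Proof of Theorem~\ref{the:general}]
Let $N=N(\nu)$. Its Lebesgue measure is invariant under left translations of $N$ and it is $(Q-1)$-homogeneous. Hence, for all $x\in N$ and $\ep>0$, the supremum of $|F\cap N|/(\diam F/2)^{Q-1}$ over the closed sets $F\ni x$ with $0<\diam F<\ep$ equals $\gamma(d,\nu)$. In other words, the Federer density is constant on $N$. By the measure-theoretic area formula (\cite{Mag2}, \cite[Proposition~2.2]{JNV}), the Lebesgue measure of $N$ is $\gamma(d,\nu)\cH_0^{Q-1}\res N$. By \cite[Theorem~4.1]{Mag} it is also $\beta(d,\nu)\cS_0^{Q-1}\res N$. Thus $\mathfrak a(N)=\gamma(d,\nu)/\beta(d,\nu)$.

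By the locality of the horizontal normal \cite{AS}, the approximate tangent subgroup of $\Rd$ is $N(\nu_E)$ almost everywhere. Theorems~\ref{the:spherical} and \ref{the:JNV} now give \eqref{eq:area}.

Sections of unit balls are admissible, so $\beta\le\gamma$. If $A$ is admissible, then $A^{-1}A\subset\B(0,2)\cap N$, and Theorem~\ref{the:BM} yields
\[
2^{n-1}|A|\le|A^{-1}A|\le2^{Q-1}|\B(0,1)\cap N|\le2^{Q-1}\beta(d,\nu).
\]
This proves \eqref{eq:bounds}.

Finally, let $D$ be the closed Euclidean unit ball of $\G$. By \cite[Theorem~2]{HS}, for every small $\ep>0$ the set $\ep D$ is the unit ball of a homogeneous distance $d_\ep$. Since it is convex, $\beta(d_\ep,\nu)=|\ep D\cap N|$ by \cite[Theorem~5.2]{Mag}. Fix $0<t<1$ and set $A=\frac{t\ep}2(\delta_2D)\cap N$. For $x,y\in A$ we have $x^{-1}y=y-x+O(\ep^2)$ and $y-x\in t\ep\,\delta_2D$. Therefore $A$ is admissible for $d_\ep$ when $\ep$ is small. As $|A|=t^{n-1}2^{Q-n}\beta(d_\ep,\nu)$, the proof is complete.
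\end{proof}

\section{Convex balls and mirror symmetries}

In this section $\G$ is arbitrary, $N=N(\nu)$, and we assume that $C=\B(0,2)\cap N$ is convex.

\begin{Def}
A \emph{mirror} is an automorphism $\sigma$ of $N$ such that $\sigma^2=I$, $\sigma(C)=C$ and $\ker(\sigma+I)$ is an ideal. For a group $\cR$ of automorphisms of $N$ we set
\[
A_\cR=\{x\in N: d(x,Ux)\le2\ \mbox{ for all }U\in\cR\}.
\]
\end{Def}

\begin{The}[Symmetrization]\label{the:symm}
There is an isodiametric set that is invariant under all mirrors.
\end{The}

\begin{proof}
The linear maps preserving $C$ form a compact group, so they preserve a Euclidean norm $\|\cdot\|$. Fix a closed ball $D$ of this norm, centered at the origin, that contains an isodiametric set. If isodiametric sets $A_j\subset D$ converge to $A$ in the Hausdorff distance, then $A$ is admissible and $|A_j\setminus A|\to0$. Hence $A$ is isodiametric and ${\bf 1}_{A_j}\to{\bf 1}_A$ in $L^1$. We can therefore choose an isodiametric set $A\subset D$ that minimizes $\int_A\|x\|^2$.

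Let $\sigma$ be a mirror and let $N^\pm=\ker(\sigma\mp I)$. The ideal $N^-$ is abelian, because $[N^-,N^-]\subset N^-\cap N^+$. By the Baker-Campbell-Hausdorff formula, for fixed $a,b\in N^+$ the product $(a+u)^{-1}(b+v)$ is then an affine function of $(u,v)\in N^-\times N^-$. It follows that
\[
\Big(a+\frac{u-u'}2\Big)^{-1}\Big(b+\frac{v-v'}2\Big)
=\frac12(a+u)^{-1}(b+v)+\frac12\sigma\big((a+u')^{-1}(b+v')\big).
\]
Let $A_a=\{u\in N^-:a+u\in A\}$, and let $A^\sigma$ be the compact set with fibers $\frac12(A_a-A_a)$. It lies in $D$, and it is admissible by the last identity and the convexity of $C$.

By Theorem~\ref{the:BM}, the measure of each fiber does not decrease. Since $A$ is isodiametric, it is unchanged for almost every $a$. Hence almost every $A_a$ of positive measure is a convex body, symmetric about a point $c(a)$, and $A^\sigma_a=A_a-c(a)$. The spaces $N^\pm$ are orthogonal, so
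\[
\int_{A^\sigma}\|x\|^2=\int_A\|x\|^2-\int_{N^+}\|c(a)\|^2\,|A_a|\,da .
\]
By minimality the last integral vanishes, that is, $\sigma(A)=A$ up to a null set. The support of the measure ${\bf 1}_A\,dx$ is the required set.
\end{proof}

\begin{The}\label{the:reversible}
Let $N$ have step at most two and let $\cR$ be a group generated by mirrors. Assume that for every $w\in N$ there is $U\in\cR$ with $U^2=I$ and $Uw=-w$. Then $A_\cR$ is isodiametric.
\end{The}

\begin{proof}
The set given by Theorem~\ref{the:symm} is contained in $A_\cR$, so it suffices to show that $A_\cR$ is admissible. Take $x,y\in A_\cR$, set $w=x^{-1}y$ and choose $U$ for this $w$. We write $x^\pm=\frac12(x\pm Ux)$. Since $w^+=0$, the vector $y^+-x^+$ is central, hence
\[
w=w^-=y^--x^--\frac12[x^+,y^-]-\frac12[x^-,y^+]
=y^--x^--\frac12[y^+,y^-]+\frac12[x^+,x^-].
\]
On the other hand, $x^{-1}(Ux)=-2x^-+[x^+,x^-]$ and $(Uy)^{-1}y=2y^--[y^+,y^-]$. Thus $w$ is the midpoint of two points of $C$, and $d(x,y)\le2$.
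\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:convex}]
The elements of $\cO(\nu)$ are isometries. Let $\cR$ be generated by the mirrors that belong to $\cO(\nu)$. We check the assumption of Theorem~\ref{the:reversible} for $w=v+z$, where $v\in W=\nu^\perp$ and $z\in V_2$.

If $\dim V_2=1$, the bracket is a skew form on $W$. We split $W$ orthogonally into the kernel of this form and planes with orthonormal bases $(e_j,e_j')$, in such a way that different planes commute. Rotating each basis, we can assume that $v\perp e_j$ for all $j$. Let $U$ fix the vectors $e_j$ and be $-I$ on their orthogonal complement in $N$. Then $U$ is a mirror and $Uw=-w$.

If $\G$ is free, $N$ is the direct product of $W\oplus\Lambda^2W$ and the abelian group $\nu\wedge W$. The reflection of $W$ along a vector $e$ induces an automorphism of the first factor. Extended by the identity, it is a mirror, with ideal $\R e\oplus(e\wedge W)$. The change of sign in the second factor is a mirror too. Hence $\cR$ contains $O(W)\times\{\pm I\}$. We write the component of $z$ in $\Lambda^2W$ as $\sum\lambda_je_j\wedge e_j'$, with orthonormal vectors such that $v\perp e_j$. Let $g\in O(W)$ fix the vectors $e_j$ and be $-I$ on their complement. Then $U=(g,-I)$ has the required properties.

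In both cases $A_\cR$ is isodiametric. It is invariant under $\cO(\nu)$, because $\cR$ is a normal subgroup. Being admissible, it is then contained in $A_{\cO(\nu)}$, and the opposite inclusion is obvious.
\end{proof}

\begin{Exa}\label{exa:dinfty}
Let $\dim V_1=m$, $\dim V_2=1$ and $d_\infty(0,x)=\max\{|x_1|,\ep|x_2|^{1/2}\}$, with $\ep$ such that this is a distance. Let $\lambda_j(\nu)=|[e_j,e'_j]|$ in the splitting above, and let $P_j$ be the component of $P\in W$ in the $j$th plane. The maximum of $|[P,UP]|$ over $\cO(\nu)$ is $\sum\lambda_j|P_j|^2$. It is attained, with either sign of the bracket, by mirrors that reverse $V_2$. Hence $A_{\cO(\nu)}$ is given by $|P|\le1$ and $2|z|+\frac12\sum\lambda_j|P_j|^2\le4/\ep^2$. Integrating, we get
\[
\frac{\gamma(d_\infty,\nu)}{\beta(d_\infty,\nu)}=2-\frac{\ep^2}{2(m+1)}\sum_j\lambda_j(\nu).
\]
In $\Hh^1\times\R$ this is $2-\ep^2|\nu_3|/8$, where $\nu_3$ is the component of $\nu$ along $\R$. So $\gamma(d_\infty,\cdot)$ is not constant, although $\beta(d_\infty,\cdot)$ is.
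\end{Exa}

\begin{Exa}
Equip $\Hh^{k+1}$, $k\ge0$, with the Cygan-Kor\'anyi norm $(|P|^4+16z^2)^{1/4}$. On the hyperplane of points $(p,s,z)\in\C^k\times\R\times\R$, the maximum of $d(x,Ux)^2$ over $\cO(\nu)$ is $2|p|^2+2\sqrt{(|p|^2+2s^2)^2+16z^2}$. Therefore
\[
\gamma=\int_B\sqrt{(1+s^2)(1-|p|^2-s^2)}\,dp\,ds .
\]
\end{Exa}

\begin{Rem}
Theorem~\ref{the:reversible} also applies when $\G$ has higher step. If $N$ is abelian, then $-I$ is a mirror and $\frac12C$ is isodiametric; a competitor of this kind appears in \cite{JM}. In the Engel group with a Euclidean unit ball, every $N(\nu)$ is abelian or isomorphic to $\Hh^1$, and $C$ is an ellipsoid with axes along the layers. After rescaling these axes, the first case of the previous proof applies.
\end{Rem}

\section{The sub-Riemannian distance of Heisenberg groups}

All vertical hyperplanes of $\Hh^{k+1}$ are equivalent under unitary maps. We consider the one made of the points $(P,z)$ with $P=(p,s)\in\C^k\times\R$, where $\omega(P,P')=\omega(p,p')$. It is well known that $\B(0,2)=\{|P|\le2,\ |z|\le f(|P|)\}$, see for instance \cite{LRV}. Here, for $\rho=2\sin a/a$ and $0<a\le\pi$,
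\begin{equation}\label{eq:f}
f(\rho)=\frac{2a-\sin2a}{2a^2},\qquad f'(\rho)=-\frac{\cos a}a,\qquad
f''(\rho)=-\frac{a\sin a+\cos a}{2(\sin a-a\cos a)}.
\end{equation}
The derivative of $f$ with respect to $\rho^2$ is $-\frac14\cot a$, so $f$ is a concave function of $\rho^2$. Writing its tangent lines, we get
\begin{equation}\label{eq:finf}
f(\rho)=\inf_{0<a<\pi}\Big\{\frac1a-\frac{\rho^2}4\cot a\Big\},\qquad0\le\rho\le2.
\end{equation}
The function $H$ of \eqref{eq:H} is concave, takes values in $[0,1/\pi]$ and tends to zero at $\der B$.

\begin{Pro}\label{pro:lower}
For every $k\ge0$ the set $\{(P,z):P\in\overline B,\ 2|z|\le H(P)\}$ is admissible. In particular, $\gamma\ge\int_BH$.
\end{Pro}

\begin{proof}
For $0<a<\pi$ we have $|\omega(p,p')|-\cot a\;p\cdot p'\le|p||p'|/\sin a$. Therefore
\[
\frac{\cot a}4|P-P'|^2+\frac12|\omega(p,p')|
\le\frac{|p|^2+|p'|^2}4\cot\frac a2+\frac{s^2+s'^2}2(\cot a)^+ .
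\]
By \eqref{eq:H} and \eqref{eq:finf}, this gives $\frac12H(P)+\frac12H(P')+\frac12|\omega(p,p')|\le f(|P-P'|)$.
\end{proof}

To prove the opposite inequality, we first describe the diametral pairs of this set. Let $P=(p,s)$ lie in the open ball $B$, with $s\ne0$, and set $r=|p|$. The function minimized in \eqref{eq:H} tends to $+\infty$ at $0$, extends continuously to $\pi$, and its derivative jumps down at $\pi/2$. Let $a=a(r,|s|)\ne\pi/2$ be its largest minimum point. We split $B$ into three regions, where the equations express stationarity:
\begin{itemize}
\item the \emph{outer region}, where $a<\dfrac\pi2$ and $\dfrac{r^2}{4\sin^2(a/2)}+\dfrac{s^2}{\sin^2a}=\dfrac1{a^2}$;
\item the \emph{middle region}, where $\dfrac\pi2<a<\pi$ and $r=\dfrac{2\sin(a/2)}a$;
\item the \emph{inner region}, where $a=\pi$ and $H=1/\pi$.
\end{itemize}
Set $\eta(a)=(a-\sin a)/a^2$. In the outer region $H$ is a convex combination of $\eta(a)$ and $(a-\sin a\cos a)/a^2$. Hence
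\begin{equation}\label{eq:eta}
H\ge\eta(a),\quad\mbox{with equality in the middle and inner regions.}
\end{equation}
Almost everywhere we have $\nabla H=-\big(\cot\frac a2\,p,\ 2s(\cot a)^+\big)$, which is zero in the inner region.

We set $\theta=\pi-a$. We define $T(p,s)=(e^{i\theta}p,-s)$ in the outer region and $T(p,s)=(e^{i\theta}p,s)$ elsewhere. Let $B^s=\{p:(p,s)\in B\}$. The map $T$ preserves each pair of slices $B^s\times\{s,-s\}$, along with its measure. Consider
\[
\Psi(P,P')=f(|P-P'|)-\frac12\omega(P,P').
\]
The stationarity equations give $\rho:=|TP-P|=2\sin a/a$. By \eqref{eq:f} we then have $\Psi(P,TP)=H(P)$. Outside the inner region, the two partial gradients of $\Psi$ at $(P,TP)$ are $\frac12\nabla H(P)$ and $\frac12\nabla H(TP)$.

Now fix $0<s<1$. Consider a map $S(p,\pm s)=(S_\pm(p),\sigma_\pm)$ whose image has Euclidean diameter at most 2. Set $V=S-\mathrm{Id}$, and let $W$ be the component of $V$ in $\C^k$. Then
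\begin{equation}\label{eq:expansion}
\Psi(S,S\circ T)\le H+\frac12\nabla H\cdot V+\frac12(\nabla H\cdot V)\circ T+R,
\end{equation}
where $R=0$ in the inner region and
\begin{align}
R&=-\frac{\cot a}4|W\circ T-W|^2-\frac12\omega(W,W\circ T)&&\mbox{in the outer region,}\label{eq:Rout}\\
R&=F-\frac12\omega(W,W\circ T)&&\mbox{in the middle region.}\label{eq:Rmid}
\end{align}
For \eqref{eq:Rout} we have used \eqref{eq:finf} and $\cot a>0$. In \eqref{eq:Rmid} we have set
\[
F=f(|Z|)-f(\rho)-f'(\rho)(Z\cdot e-\rho),\quad Z=S_\pm(e^{i\theta}p)-S_\pm(p),\quad e=\frac{e^{i\theta}p-p}\rho .
\]
The functions $W$ and $R$ depend only on $S_+$ and $S_-$. We write $W_\pm$ and $R_\pm$ for their restrictions to the two slices. The next estimate is proved in Section~\ref{Sect:Transport}.

\begin{Pro}\label{pro:slices}
Let $k=1$ or $k\ge3$. Let $K_\pm\subset\C^k$ be compact sets of Euclidean diameter at most 2, with $|K_\pm|=\Lambda_\pm|B^s|>0$. Then there are transports $S_\pm:B^s\to K_\pm$ such that
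\begin{equation}\label{eq:slices}
\sum_\pm\int_{B^s}R_\pm\le\sum_\pm D_\pm,\qquad D_\pm=-\int_{B^s}\big(\nabla_pH\cdot W_\pm+H\log\Lambda_\pm\big).
\end{equation}
\end{Pro}

\begin{proof}[Proof of Theorem~\ref{the:SR}]
By Theorem~\ref{the:general} and Proposition~\ref{pro:lower}, we have to show that $|A|\le\int_BH$ for every admissible $A$ of positive measure. Let $K$ be the projection of $A$ on $\C^k\times\R$. For $X\in K$, let $z^+(X)$ and $z^-(X)$ be the largest and the smallest $z$ with $(X,z)\in A$. Then $K$ has Euclidean diameter at most 2, we have $|A|\le\int_K(z^+-z^-)$, and
\begin{equation}\label{eq:dual}
z^+(X)-z^-(X')\le\Psi(X,X')\quad\mbox{for all }X,X'\in K.
\end{equation}

Let $\Lambda=|K|/|B|$ and $K^t=\{p:(p,t)\in K\}$. Let $\sigma$ be the nondecreasing map that pushes $\Lambda|B^s|\,ds$ forward to $|K^t|\,dt$, and set $\Lambda_s=|K^{\sigma(s)}|/|B^s|$. For $k=0$ the slices are points, of measure one. By Theorem~\ref{the:Brenier} we have $\sigma'(s)\Lambda_s=\Lambda$ for almost every $s$. In particular, $H\log\Lambda_s$ is integrable on $B$.

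For almost every $s>0$ we apply Proposition~\ref{pro:slices} to the sets $K^{\sigma(\pm s)}$, and we take $\sigma_\pm=\sigma(\pm s)$. For $k=0$ there is no middle region, and both sides of \eqref{eq:slices} vanish. We insert $X=S(P)$ and $X'=S(TP)$ in \eqref{eq:dual} and integrate over the two slices. By \eqref{eq:expansion} and \eqref{eq:slices},
\[
\sum_{t=\pm s}\frac1{\Lambda_t}\int_{K^{\sigma(t)}}(z^+-z^-)
\le\sum_{t=\pm s}\int_{B^t}\big(H+(\sigma(t)-t)\,\der_sH-H\log\Lambda_t\big).
\]
This inequality no longer involves the transports, and we integrate it in $s$. The function $\sigma$ is nondecreasing and $H$ vanishes on $\der B$, so
\[
\int_B(\sigma(s)-s)\,\der_sH\le-\int_BH(\sigma'-1)\le-\int_BH\log\sigma'.
\]
We conclude that $|A|\le\Lambda(1-\log\Lambda)\int_BH\le\int_BH$.
\end{proof}

\section{Transport estimates on the slices}\label{Sect:Transport}

We denote by $\lan\cdot\ran_r$ the mean over the sphere $\{|p|=r\}$ of $\C^k$, and by $J$ the multiplication by $i$. We set $\ph(t)=t-1-\log t\ge0$. For a nonnegative symmetric matrix $M$ we set $\Phi(M)=\tr\ph(M)\in[0,+\infty]$.

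Let $M,M'$ be positive definite. Let $\Pi,\Pi'$ be orthogonal projections whose ranges contain those of $M-I$ and $M'-I$, respectively. Then
\begin{equation}\label{eq:trace}
\tr\big((M-I)(M'-I)\big)\ge-\tr\big(\ph(M)\Pi'\big)-\tr\big(\ph(M')\Pi\big).
\end{equation}
To see this, expand in eigenbases of the ranges of $\Pi$ and $\Pi'$, and use the identity $(t-1)(t'-1)+\ph(t)+\ph(t')=\ph(tt')$.

The first lemma controls the term due to the nonconvexity of the ball. In the middle region we write $c=\cos\theta\in(0,1)$, and we note that $a\ge\frac\pi2+c$.

\begin{Lem}\label{lem:arc}
Let the sphere $\{|p|=r\}$ lie in the middle region. Let $S_\pm$ be smooth on it, with image of diameter at most 2. Assume that its derivative along each tangent vector $\tau$ is $M\tau$, with $M=M(p)$ symmetric and nonnegative. Then
\[
\lan F\ran_r\le\kappa\,\lan\Phi(M)\ran_r,\qquad
\kappa=\frac{1.54\,c\sqrt{1-c}}{a^2}+\frac1{45}{\bf 1}_{\{\theta<\pi/6\}}.
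\]
\end{Lem}

\begin{proof}
We write $F=\frac ca(|Z|-Z\cdot e)+F_0$, where $F_0=f(|Z|)-f(\rho)-f'(\rho)(|Z|-\rho)$.

On the arc from $p$ to $e^{i\theta}p$, consider the points at angles $\pm t$ from the midpoint. Their unit tangents are $\tau_\pm=\cos t\,e\pm\sin t\,ie$. Let $M_\pm$ be the values of $M$ there, so that
\[
Z=r\int_0^{\theta/2}(M_+\tau_++M_-\tau_-)\,dt .
\]
We may assume that $Z\ne0$. We set
\[
w=\frac Z{|Z|}-e,\qquad\lambda=\sin^2t,\qquad\mu=\frac{1+\lambda}{2\cos t},\qquad u=\frac w{2\mu},\qquad y=|u|^2 .
\]
Since $e\cdot w=-|w|^2/2$, we have $e\cdot u=-\mu y$. Hence $1-\tau_\pm\cdot u=x_1\mp x_2$, with $x_1=1+\frac{1+\lambda}2y$ and $x_2^2\le\lambda(y-\mu^2y^2)$. This gives $x_1^2-x_2^2-y\ge1+\mu^2y^2$.

Apart from zeros, the eigenvalues of $L_\pm=\tau_\pm\otimes u+u\otimes\tau_\pm$ are $\tau_\pm\cdot u+|u|$ and $\tau_\pm\cdot u-|u|$. Therefore
\[
\det(I-L_+)\det(I-L_-)=(x_1^2-x_2^2-y)^2-4x_2^2y\ge1+(2\mu^2-4\lambda)y^2\ge1,
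\]
where $\mu^2\ge2\lambda$ amounts to $(3\lambda-1)^2\ge0$. The same inequalities give $x_1>|x_2|+|u|$, so $I-L_\pm$ are positive definite. Now $\tr(LM)\le\Phi(M)-\log\det(I-L)$ whenever $I-L$ is positive definite, because $\Phi\ge0$ at $(I-L)^{1/2}M(I-L)^{1/2}$. Thus
\[
(M_+\tau_++M_-\tau_-)\cdot w\le\mu\big(\Phi(M_+)+\Phi(M_-)\big).
\]
We have $Z\cdot w=|Z|-Z\cdot e$ and $(1+\sin^2t)\cos t\le4\sqrt6/9$. Integrating in $t$ and averaging over the sphere, we get
\[
\lan|Z|-Z\cdot e\ran_r\le\frac{4\sqrt6}9\,r\tan\frac\theta2\,\lan\Phi(M)\ran_r
=\frac{8\sqrt3}9\,\frac{\sqrt{1-c}}a\,\lan\Phi(M)\ran_r .
\]
As $8\sqrt3/9<1.54$, this accounts for the first term of $\kappa$.

It remains to estimate $F_0$. The function $a\sin a+\cos a$ has one zero in $(0,\pi)$, and this zero exceeds $8\pi/9$. By \eqref{eq:f}, there is $\rho_*<1/4$ such that $f$ is concave on $[\rho_*,2]$ and $0\le f''\le\frac1{2a}<\frac15$ on $[0,\rho_*]$.

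The tangent line to $f$ at $\rho$ takes at the origin the value $\frac1a+\frac{\sin2a}{2a^2}$. This value increases with $\rho\ge\rho_*$, and for $\theta=\pi/6$ it exceeds $0.3187>f(0)$. So for $\theta\ge\pi/6$ the tangent line lies above the graph of $f$, and $F_0\le0$.

Let $\theta<\pi/6$ and $x=\big||Z|/\rho-1\big|$. We use Taylor's formula with $f''\le\frac15{\bf 1}_{[0,1/4]}$. If $|Z|\le\rho$, then $F_0\le\frac1{10}\big((\min\{\rho,\frac14\}-|Z|)^+\big)^2\le x^2/160$. If $|Z|>\rho$, either $F_0\le0$, or $\rho<\frac14$ and $F_0\le\min\{\frac1{10}\rho^2x^2,\frac15(\frac14-\rho)\rho x\}$. In all cases
\[
F_0\le\frac{\min\{x,x^2\}}{160}\le\frac{\ph(1+x)}{160(1-\log2)}.
\]
Moreover, $x$ is at most $\ell=r\theta/\rho<1.012$ times the mean of the operator norm $\|M-I\|$ over the arc. We have $\ph(1+\ell t)\le\ell^2\ph(1+t)$ for $t\ge0$, and $\ph(1+\|M-I\|)\le\Phi(M)$. Jensen's inequality then gives $\lan F_0\ran_r\le\frac1{45}\lan\Phi(M)\ran_r$.
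\end{proof}

The function $\cot\frac a2=|\der_rH|/r$ is integrable on $B^s$. Hence both sides of \eqref{eq:slices} are continuous under bounded a.e.\ convergence of maps whose images have diameter at most 2. They are also continuous in $\Lambda_\pm$. It is therefore enough to prove \eqref{eq:slices} for approximations of the chosen transports.

\begin{proof}[Proof of Proposition~\ref{pro:slices} for $k=1$]
Let $S_\pm=\nabla\phi_\pm$ be given by Theorem~\ref{the:Brenier}. We mollify $\phi_\pm$ and slightly rescale the variable. By the concavity of $\log\det$, we can then assume that $\phi_\pm$ are smooth on the closed disc and that $M_\pm=D^2\phi_\pm$ satisfy $\det M_\pm\ge\Lambda_\pm$. Integration by parts gives
\begin{equation}\label{eq:gain1}
D_\pm=\int_{B^s}H\,(\tr M_\pm-2-\log\Lambda_\pm)\ge\int_{B^s}H\,\Phi(M_\pm).
\end{equation}

Let $(x,x')$ be uniformly distributed on the sphere of radius $r$ in $\C^2$. For $|\zeta|\le1$ let $y=\zeta x+\sqrt{1-|\zeta|^2}\,x'$, and denote the expectation by $\E_\zeta$. Both $x$ and $y$ are uniform on the disc of radius $r$. We claim that for smooth real functions $g,\tilde g$
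\begin{equation}\label{eq:planar}
\big\lan g(p)\big(\tilde g(e^{i\theta}p)-\tilde g(e^{-i\theta}p)\big)\big\ran_r
=\frac{r^2}2\int_{-\sin\theta}^{\sin\theta}\E_{\cos\theta+it}\big[J\nabla g(x)\cdot\nabla\tilde g(y)\big]\,dt .
\end{equation}
By scaling and density, it suffices to take $r=1$, $g=e^{\xi\cdot p}$ and $\tilde g=e^{\xi'\cdot p}$. Let $G(t)=\sum_jt^j/(4^jj!^2)$. The mean of $X\mapsto e^{\xi\cdot X}$ is $G(|\xi|^2)$ on the unit circle and $4G'(|\xi|^2)$ on the unit sphere of $\C^2$. Set $l(\zeta)=|\xi|^2+|\xi'|^2+2(\zeta\xi)\cdot\xi'$. The left side of \eqref{eq:planar} is $G(l(e^{i\theta}))-G(l(e^{-i\theta}))$, while $\E_\zeta[g(x)\tilde g(y)]=4G'(l(\zeta))$. The claim follows from the fundamental theorem of calculus.

Let $W,\tilde W\in\{W_+,W_-\}$, with corresponding matrices $M,\tilde M$. Applying \eqref{eq:planar} to the components of $JW$ and $\tilde W$, and then \eqref{eq:trace}, we get
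\begin{multline*}
\big\lan\omega(W(p),\tilde W(e^{i\theta}p))+\omega(\tilde W(p),W(e^{i\theta}p))\big\ran_r\\
=\frac{r^2}2\int_{-\sin\theta}^{\sin\theta}\E_{\cos\theta+it}\tr\big(J(M(x)-I)J^T(\tilde M(y)-I)\big)\,dt\\
\ge-\frac{\sin a}\pi\int_{\{|p|<r\}}\big(\Phi(M)+\Phi(\tilde M)\big).
\end{multline*}
We use this with the two different maps in \eqref{eq:Rout}, where we discard the first term, and with $\tilde W=W$ in \eqref{eq:Rmid}. Lemma~\ref{lem:arc} and Fubini's theorem yield
\[
\sum_\pm\int_{B^s}R_\pm\le\sum_\pm\int_{B^s}\Phi(M_\pm)\Big(\kappa{\bf 1}_{\rm middle}+\int_{|p|}^{\sqrt{1-s^2}}r\sin a\,dr\Big)dp .
\]
In view of \eqref{eq:gain1}, we have to show that the last bracket is at most $H$.

We have $r\sin a=(1-\cos a)|\der_rH|$. The function $\eta$ is increasing on $(0,\pi]$, because $\eta'(t)=\sin t\,(2-t\cot\frac t2)/t^3$. Hence \eqref{eq:eta} gives $\cos a\ge\cos\eta^{-1}(H)$, and
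\[
H-\int_{|p|}^{\sqrt{1-s^2}}r\sin a\,dr=\int_{|p|}^{\sqrt{1-s^2}}\cos a\,|\der_rH|\,dr\ge Y\big(\eta^{-1}(H)\big),
\]
where $Y(a)=\int_0^a\cos t\,\eta'(t)\,dt$. Clearly $Y\ge0$ on $[0,\pi/2]$, so it suffices to prove that $Y(a)\ge\kappa$ for $\pi/2<a<\pi$.

On $[0,\pi/2]$ we have $\eta'(t)\ge\frac16-\frac{t^2}{40}$, so $Y(\pi/2)>0.154$. The function $(2-t\cot\frac t2)/t^3=\frac1{6t}+\frac t{360}+\cdots$ is convex, since all its coefficients are positive. It is less than $1/9$ at $\pi/2$ and at $\pi$. Thus
\[
Y(a)\ge0.154-\frac{c^2}{18}>0.098 .
\]
If $\theta<\pi/6$, then $c\sqrt{1-c}<0.317$ and $a>5\pi/6$, so $\kappa<0.094$. For $\theta\ge\pi/6$ it is enough to check that
\[
1.54\,c\sqrt{1-c}\le\Big(0.154-\frac{c^2}{18}\Big)\Big(\frac\pi2+c\Big)^2 .
\]
The left side is always less than $0.593$. On $[\frac12,1]$ the right side is log-concave and exceeds $0.6$ at both endpoints. On $[0,\frac12]$ the right side is at least $0.14(\frac\pi2+c)^2$ and the left side is at most $1.54c-0.77c^2$. Their difference is at least $0.345-1.11c+0.91c^2$, which has negative discriminant.
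\end{proof}

In higher dimension we replace \eqref{eq:planar} by the Gaussian covariance identity. It applies to spherical means of homogeneous maps, and this determines our choice of transport. Set $q=2k$. A \emph{smooth Gauss map} is a Borel map with $S(r\xi)=\nabla h_r(\xi)$ for almost every $r$ and all unit vectors $\xi$, where $h_r$ is convex, positively 1-homogeneous and smooth away from the origin. To such a map we associate
\[
M(r\xi)=r^{-1}D^2h_r(\xi)+\xi\otimes\xi,\qquad W(p)=S(p)-p,\qquad b(r)=\lan S\cdot\xi\ran_r .
\]
The derivative of $S$ along a vector $\tau$ tangent to the sphere is $M\tau$, and $\lan\tr M\ran_r=1+(q-1)b/r$. The construction below follows \cite{BK}. We include it because our targets are arbitrary compact sets.

\begin{Lem}\label{lem:Gauss}
Let $K\subset\R^q$ be compact, of diameter at most 2, with $|K|=\Lambda|B^s|>0$. There is a transport $B^s\to K$ that is a bounded a.e.\ limit of smooth Gauss maps, each having image of diameter at most 2 and satisfying
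\begin{equation}\label{eq:gain2}
-\int_{B^s}\big(\nabla_pH\cdot W+H\log\Lambda\big)\ge\int_{B^s}H\,\Phi(M).
\end{equation}
\end{Lem}

\begin{proof}
For $t\ge1$, Theorem~\ref{the:Brenier} gives a convex function $\phi_t$, with $\phi_t(0)=0$, such that $S_t(r\xi)=\nabla\phi_t(r^t\xi)$ is a transport from $B^s$ to $K$. Almost everywhere we have
\begin{equation}\label{eq:MA}
t\,r^{(t-1)q}\det D^2\phi_t(r^t\xi)\ge\Lambda .
\end{equation}
The convex functions $h_{t,r}(x)=r^{-t}\phi_t(r^tx)$ are equi-Lipschitz, and nondecreasing in $r$. By Helly's theorem, along a sequence $t\to\infty$ they converge to a convex function $h_r$ for every $r>0$. Since $h_{t,r}(\lambda x)=\lambda h_{t,\lambda^{1/t}r}(x)$, the limit is positively 1-homogeneous for all but countably many $r$. By convexity the gradients converge, so $S_t$ tends a.e.\ to $S(r\xi)=\nabla h_r(\xi)$. This limit is a transport as well.

Let $\chi$ be a smooth probability density on $SO(q)$. We replace $S$ by the average $\int U^{-1}S(U\,\cdot)\,\chi(U)\,dU$. This is a smooth Gauss map with image of diameter at most 2, and it tends to the transport in $L^1$ as $\chi$ concentrates at the identity. We average $S_t$ and $\phi_t$ in the same way, keeping the notation. Inequality \eqref{eq:MA} persists, by the concavity of $\log\det$.

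Let $M_t$ be the block of $r^{t-1}D^2\phi_t(r^t\xi)$ on $\xi^\perp$. The determinant of a nonnegative matrix is at most the product of the determinants of its diagonal blocks. So \eqref{eq:MA} gives $\der_r(S_t\cdot\xi)\ge\Lambda/\det M_t$, where $S_t\cdot\xi$ is nondecreasing in $r$. Thanks to the averaging, $S_t\to S$ in $C^1$ on almost every sphere, hence $\det M_t\to\det M$. It follows that $b$ is nondecreasing and, by Fatou's lemma,
\[
b'(r)\ge\Big\lan\frac\Lambda{\det M}\Big\ran_r\ge1+\log\Lambda-\lan\log\det M\ran_r
\]
for almost every $r$. Integrating by parts in $r$, the left side of \eqref{eq:gain2} is at least
\[
\int_{B^s}H\Big(b'+(q-1)\frac br-q-\log\Lambda\Big)\ge\int_{B^s}H\,\Phi(M).\qedhere
\]
\end{proof}

\begin{Lem}\label{lem:cov}
Let $q\ge4$ and $0<\theta<\pi$. For two smooth Gauss maps $S,\tilde S$ and almost every $r$ we have
\begin{gather}
\lan W\cdot\tilde W\ran_r-\lan W\ran_r\cdot\lan\tilde W\ran_r\ge-\frac{r^2}{q-1}\big\lan\Phi(M)+\Phi(\tilde M)\big\ran_r,\label{eq:cov1}\\
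\big\lan\omega\big(W(p),W(e^{i\theta}p)\big)\big\ran_r\ge-2r^2\sin\theta\Big(\frac{\cos^2\theta}{q-2}+\frac{\sin^2\theta}{q-1}\Big)\lan\Phi(M)\ran_r .\label{eq:cov2}
\end{gather}
\end{Lem}

\begin{proof}
By scaling we take $r=1$, and we extend all maps from the unit sphere by 0-homogeneity. Then $DW(x)=(M(x)-I)/|x|$. Let $\hat x=x/|x|$ and let $\Pi_x$ be the projection onto $x^\perp$.

Now let $x,x'$ be independent standard Gaussian vectors of $\C^k$, and let $y=\zeta x+\sqrt{1-|\zeta|^2}\,x'$. Along any segment $\zeta(t)$ in the closed unit disc,
\begin{equation}\label{eq:interp}
\frac d{dt}\,\E_\zeta\big[g(x)\tilde g(y)\big]=\E_\zeta\big[\big(\dot\zeta\,\nabla g(x)\big)\cdot\nabla\tilde g(y)\big].
\end{equation}
This is immediate for exponentials. By density it extends to the Gaussian Sobolev space $W^{1,2}$, which contains the components of $W$ and $\tilde W$. For real $\zeta$ we have $\E_\zeta\,\omega(W(x),W(y))=0$, by symmetry. Hence the left sides of \eqref{eq:cov1} and \eqref{eq:cov2} are, respectively,
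\begin{gather*}
\int_0^1\E_t\frac{\tr\big((M(x)-I)(\tilde M(y)-I)\big)}{|x||y|}\,dt,\\
\int_0^{\sin\theta}\E_{\cos\theta+it}\frac{\tr\big(J(M(x)-I)J^T(M(y)-I)\big)}{|x||y|}\,dt .
\end{gather*}

Set $u=\zeta\hat x/|\zeta|$. By rotational symmetry, the conditional expectation of $\Pi_y/(|x||y|)$ given $\hat x$ has the form $\alpha\Pi_u+\alpha_1u\otimes u$, where $\alpha$ and $\alpha_1$ depend only on $|\zeta|$. Given $x$ and $|y|$, the density of $\hat y$ is proportional to $e^{\lambda\hat y\cdot u}$ for some $\lambda\ge0$. Its even part increases with $|\hat y\cdot u|$, so the conditional mean of $(\hat y\cdot u)^2$ is at least $1/q$. Therefore $\alpha_1\le\alpha$, and the conditional expectation above is at most $\alpha(|\zeta|)I$. The same holds with $x$ and $y$ exchanged. By \eqref{eq:trace}, the first integrand is at least $-\alpha(t)\lan\Phi(M)+\Phi(\tilde M)\ran_1$, and the second is at least $-2\alpha(|\cos\theta+it|)\lan\Phi(M)\ran_1$.

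To estimate $\alpha$, we apply \eqref{eq:interp} to $\hat x$, getting $\frac d{dt}\E_t[\hat x\cdot\hat y]=(q-1)\alpha(t)$. Thus $\int_0^1\alpha=1/(q-1)$, which proves \eqref{eq:cov1}. By the Hermite expansion of the odd map $\hat x$, the function $\E_t[\hat x\cdot\hat y]$ is an odd power series with nonnegative coefficients. Hence $\alpha$ is a convex function of $t^2$, and
\[
\alpha(|\cos\theta+it\sin\theta|)\le\alpha(1)\cos^2\theta+\alpha(t)\sin^2\theta,\qquad0\le t\le1 .
\]
Since $\alpha(1)=\E|x|^{-2}=1/(q-2)$, this proves \eqref{eq:cov2}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:slices} for $k\ge3$]
We take the transports of Lemma~\ref{lem:Gauss} and replace them by their smooth approximations. By \eqref{eq:gain2}, it suffices to show that for almost every $r$
\begin{equation}\label{eq:shell}
\lan R_++R_-\ran_r\le H\,\lan\Phi(M_+)+\Phi(M_-)\ran_r .
\end{equation}
This is trivial in the inner region.

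In the outer region we subtract from $W_\pm$ their means over the sphere, keeping the notation. The means contribute $-\frac12\cot a\,|\lan W_+-W_-\ran_r|^2\le0$ to the left side of \eqref{eq:shell}, since their two $\omega$ terms cancel. Set $\tilde W_\mp(p)=e^{-i\theta}W_\mp(e^{i\theta}p)$, which comes from a rotated smooth Gauss map. For the centered maps, the expression \eqref{eq:Rout} equals
\[
-\frac{\cot a}4|W_\pm+\tilde W_\mp|^2-\frac12\tan\frac a2\;W_\pm\cdot\tilde W_\mp .
\]
By \eqref{eq:cov1}, inequality \eqref{eq:shell} holds as soon as $r^2\tan(a/2)\le(q-1)H$. Since $q\ge6$ and $a<\pi/2$, this follows from \eqref{eq:eta}:
\[
\frac{r^2\tan(a/2)}{q-1}\le\frac{2a}{5\pi}\le\frac a6\Big(1-\frac{a^2}{20}\Big)\le\eta(a)\le H .
\]

In the middle region we use Lemma~\ref{lem:arc} and \eqref{eq:cov2}. As $q\ge6$, we need
\[
r^2\sin\theta\,\frac{4+c^2}{20}+\kappa\le H .
\]
Here $a^2r^2=2(1+c)$ and $a^2H=a-\sin\theta$. Using $a\ge\frac\pi2+c$, $\sin\theta\le1-\frac{c^2}2$ and $\sqrt{1-c}\le1-\frac c2$, we find
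\[
a-\sin\theta-(1+c)\sin\theta\,\frac{4+c^2}{10}-1.54\,c\sqrt{1-c}\ge0.17-0.94\,c+1.37\,c^2 .
\]
The last polynomial has negative discriminant. For $c\ge\sqrt3/2$ it exceeds $0.38>\pi^2/45$, which covers the second term of $\kappa$. This proves \eqref{eq:shell}.
\end{proof}

\begin{Rem}\label{rem:two}
For $k=2$ the last argument fails. When $s$ is close to $0$ and $a$ is close to $\pi/2$, it requires $r^2/3\le H$, whereas $r^2/3\approx0.270$ and $H\approx0.231$. We do not know whether equality holds in Proposition~\ref{pro:lower} in this case.
\end{Rem}

\end{document}
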